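# Spinning Localized Black Holes in AdS$_3$: All the Way Up to $c/12$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact rotating black holes that are localized on the S$^3$ of AdS$_3\times$S$^3\times$T$^4$. They extend the static black pole of Bena, Dulac, Heidmann and Wei to independent energy, spin and two R-charges. We prove that they are smooth and free of closed timelike curves in their entire parameter range, and we obtain their free energy from one algebraic equation.

The static pole stops at $E=c/96$ and has more entropy than BTZ only for $E\lesssim0.0075\,c$. The spinning poles with horizon velocity $|\Omega|\le1$ fill the whole window $-c/12<E<c/12$, and they have more entropy than rotating BTZ up to $E=c/48$. They also exist when one conformal weight lies below $c/24$, where BTZ is absent. There the entropy comes arbitrarily close to $\pi c/6$, twice the static value. In an explicit range of spins it exceeds that of the numerical black holes of Dias and Santos and of their descendants.

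## 1 Introduction

Modular invariance fixes the canonical free energy of a sparse large-$c$ CFT$_2$, but it leaves the entropy undetermined for $-c/12<E<c/12$ [5]. In the strongly coupled D1-D5 CFT, this window is the territory of black holes that break the symmetry of the internal space.

Using the solutions of [2], Bena, Dulac, Heidmann and Wei [1] showed that one such geometry, the *black pole*, has more entropy than BTZ for $E<\frac c{24}(5\sqrt5-11)$. It exists only for $E\le c/96$, and its entropy at $E=0$ is $\pi c/12$. Dias and Santos [3] then found numerically a black hole with an S$^4$ horizon and a larger entropy, which meets BTZ at $E\approx0.0134\,c$ and $S\approx0.420\,c$. Aharony, Frumkin and Mehl [4] argued that further phases, localized on the T$^4$, appear when the torus is larger than the AdS radius. We consider only solutions that are uniform on the torus.

All these black holes are static. The range $c/96<E<c/12$ contains none of the solutions of [1], and this gap was one motivation for the Shadow Conjecture proposed there.

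In this paper we add rotation, in all three angles at once. We find the following.

1. There is a four-parameter family of smooth, causal black poles. Its free energy follows from the single equation (3.17).
2. Already at zero R-charge, the solutions with $|\Omega|\le1$ reach every energy in $(-c/12,c/12)$.
3. They have more entropy than the BTZ black hole with the same charges in a region that we determine exactly. At zero R-charge this region extends to $E=c/48\approx0.0208\,c$.
4. When the smaller conformal weight is just below $c/24$ and the spin lies between $c/30$ and $c/12$, they have more entropy than the solutions of [1, 3] and their descendants. The supremum of this entropy is $\pi c/6\approx0.524\,c$.

At zero spin and zero R-charge we recover the static pole, so the black hole of [3] remains the best known solution there.

The construction uses two standard tools. The first is the soliton method [7, 8], applied in [9] to boosted black holes on Kaluza-Klein bubbles. The second is the $O(d,d)$ symmetry of the string equations [10], which relates BTZ to a black string [11]. Our use of a pair of null vectors to select the AdS$_3$ asymptotics is close in spirit to the null gauging of [12]. A different way of generating rotation from static solutions appears in [13].

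The nearest earlier rotating geometries are the supersymmetric phases of [15] and the decoupled D1-D5 black rings of [14]. After spectral flow, the latter have the same rod structure as our solutions. Some subfamilies may therefore coincide, and we have not worked out the map.

Section 2 fixes conventions. Section 3 constructs the solutions and computes their charges. Sections 4 and 5 treat the thermodynamics below and above the BTZ threshold, and Section 6 concludes. Appendix A derives the field configuration and Appendix B proves its regularity.

## 2 CFT expectations and the rotating BTZ black hole

The CFT lives on a circle of length $2\pi$. A state has weights $h_\pm$ and $SU(2)$ R-charges $J_\pm$, and we define

$$E_\pm=h_\pm-\frac c{24},\qquad E=E_++E_-,\qquad P=h_--h_+,\qquad \hat E_\pm=E_\pm-\frac{6J_\pm^2}{c}.\tag{2.1}$$

The grand canonical weight is $\exp[-2\pi\sum_\pm(b_\pm E_\pm-\zeta_\pm J_\pm)]$. The temperature and angular velocity are given by $T^{-1}=\pi(b_++b_-)$ and $\Omega=(b_+-b_-)/(b_++b_-)$.

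The BTZ black hole exists only above the threshold $\hat E_\pm\ge0$. Its entropy and the action of thermal AdS are

$$S_{\rm BTZ}=2\pi\sum_\pm\sqrt{\frac{c\hat E_\pm}{6}},\qquad I_{\rm AdS}=-\frac{\pi c}{12}(b_++b_-).\tag{2.2}$$

The sparseness condition with spin is $S\lesssim4\pi\sqrt{h_+h_-}$ [5]. Sparse theories have a universal free energy also at $b_+\neq b_-$ [6].

A static black hole contributes at nonzero spin through its Virasoro descendants. Descendants only raise the weights and add no entropy of order $c$. For $h_+\le h_-$, static solutions therefore give at most the largest static entropy at energies up to $2E_+$. This is the benchmark that a rotating solution has to exceed.

## 3 Spinning black poles in Type IIB supergravity

### 3.1 The reduced equations

We work in the F1-NS5 frame, which is S-dual to the D1-D5 frame and has the same charges and entropies. The T$^4$ is a flat spectator, and the six-dimensional action is

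$$\frac1{16\pi G_6}\int\sqrt{-g}\;e^{-2\Phi}\Big(R+4(\partial\Phi)^2-\tfrac1{12}H^2\Big).$$

We set the AdS radius to one and $\Phi\to0$ at infinity, so that $c=3\pi^2/G_6$.

With four commuting isometries, the metric is $f(d\rho^2+dz^2)+g_{\mu\nu}dx^\mu dx^\nu$. The $B$-field lies along the $x^\mu$, and $\rho\propto e^{-2\Phi}\sqrt{-\det g_{\mu\nu}}$. On pairs $\mathsf V=(k,\xi)$ of a vector and a covector, define

$$\langle\mathsf V,\mathsf V\rangle=2\xi(k),\qquad \mathcal H(\mathsf V,\mathsf V)=g(k,k)+g^{-1}(\xi-\iota_kB,\ \xi-\iota_kB).\tag{3.1}$$

In terms of $\mathcal J_i=\mathcal H^{-1}\partial_i\mathcal H$, the field equations are [10]

$$\partial_\rho(\rho\mathcal J_\rho)+\partial_z(\rho\mathcal J_z)=0,\quad \partial_\rho\ln f=-\frac1\rho+\frac\rho8{\rm tr}(\mathcal J_\rho^2-\mathcal J_z^2),\quad \partial_z\ln f=\frac\rho4{\rm tr}\,\mathcal J_\rho\mathcal J_z.\tag{3.2}$$

They are invariant under constant $O(4,4)$ transformations. Given a solution $(\mathcal H,f)$, we may thus declare any four independent, mutually orthogonal null vectors to be the $dx^\mu$. After completing them with a dual null basis $\partial_\mu$, we obtain a spacetime solution from

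$$g^{\mu\nu}=\mathcal H(dx^\mu,dx^\nu),\qquad B_{\mu\nu}=-\mathcal H(\partial_\mu,dx^\lambda)\,g_{\lambda\nu},\tag{3.3}$$

wherever $g^{\mu\nu}$ is invertible. A different completion shifts $B$ by a constant.

### 3.2 The solutions

The four parameters are $p$, $w$ and two angles $\alpha_\pm$, in the range

$$0<p<1,\qquad|w|<1,\qquad d_\pm\equiv\cos\alpha_\pm\mp w>0.\tag{3.4}$$

We abbreviate $q=1-p$, $\gamma=w/p$ and $\chi=p+qw^2$. Note that $1-\chi=q(1-w^2)>0$.

On the base we use coordinates $(x,y)$ and the polynomials

$$D=1-xy,\qquad F_1=1-y-qD,\qquad F_2=1-x-pD,\qquad\Delta=D^2+\gamma^2F_1F_2.$$

The domain is $x,y,F_1,F_2\ge0$ with $D>0$. Since $F_1+F_2=(1-x)(1-y)$, we can define an AdS radius and a Hopf angle by

$$r^2=\frac{xy}D,\qquad\cos^2\theta=\frac{F_1}{(1-x)(1-y)}.$$

The Weyl coordinates are $\rho=r\sqrt{1+r^2}\sin2\theta$ and $2z=1+(1+2r^2)\cos2\theta$. The building blocks are a $2\times2$ metric of determinant $-xy$ and the base metric:

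$$\hat g=\frac{-x\,(D\,dX^0+\gamma F_1dX^1)^2+y\,(D\,dX^1-\gamma F_2dX^0)^2}{\Delta},\tag{3.5}$$

$$ds_2^2=G\Big(\frac{dr^2}{1+r^2}+d\theta^2\Big),\qquad G=\frac{pq\,\Delta}{xF_1+yF_2}.\tag{3.6}$$

Let $\mathbb R^{2,1}$ have coordinates $(X^0,X^1,X^2)$ and metric $\eta$, denoted by a dot. Set $M=\eta^{-1}\big(\hat g+(dX^2)^2\big)$. We write elements of $\mathbb R^{4,4}$ as $\mathsf V=(k,\xi;a,a')$, with $k,\xi\in\mathbb R^{2,1}$ and $\langle\mathsf V,\mathsf V\rangle=2k\cdot\xi+2aa'$. Appendix A shows that

$$\mathcal H(\mathsf V,\mathsf V)=k\cdot Mk+\xi\cdot M^{-1}\xi+a^2\tan^2\theta+a'^2\cot^2\theta,\tag{3.7}$$

together with (3.6), solves (3.2).

It remains to choose the $dx^\mu$. Introduce the constant vectors

$$u=\sqrt p\,(1,q\gamma,0),\qquad v=\sqrt q\,(-w,1,0),$$

$$n_\pm=\frac{(\mp1,\ \cos\alpha_\pm,\ \sin\alpha_\pm)}{\sqrt q\,d_\pm},\qquad m_\pm=\frac{(\mp\sin\alpha_\pm,\ \pm w\sin\alpha_\pm,\ 1\mp w\cos\alpha_\pm)}{d_\pm}.$$

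They satisfy $n_\pm^2=m_\pm\cdot n_\pm=m_\pm\cdot v=0$ and $m_\pm^2=n_\pm\cdot v=1$. The four vectors

$$d\sigma^\pm=(n_\pm,\pm n_\pm;0,0),\qquad d\psi_\pm=(m_\pm,\pm m_\pm;1,\mp1)\tag{3.8}$$

are then null and mutually orthogonal. We write $\sigma^\pm=\tau\pm\sigma$ and $\psi_\pm=\varphi_1\mp\varphi_2$, and give $\sigma,\varphi_1,\varphi_2$ period $2\pi$.

With $Y=M+M^{-1}$ and $Z=M-M^{-1}$, the inverse metric (3.3) is

$$\begin{aligned}
g^{\sigma^\pm\sigma^\pm}&=n_\pm\cdot Yn_\pm,& g^{\sigma^+\sigma^-}&=n_+\cdot Zn_-,\\
g^{\sigma^\pm\psi_\pm}&=n_\pm\cdot Ym_\pm,& g^{\sigma^\pm\psi_\mp}&=n_\pm\cdot Zm_\mp,\\
g^{\psi_\pm\psi_\pm}&=m_\pm\cdot Ym_\pm+\tan^2\theta+\cot^2\theta,\quad& g^{\psi_+\psi_-}&=m_+\cdot Zm_-+\tan^2\theta-\cot^2\theta.
\end{aligned}\tag{3.9}$$

The dilaton is fixed by

$$e^{-2\Phi}\sqrt{-\det g_{\mu\nu}}=\frac{\rho}{2N},\qquad N\equiv1+\frac{\chi}{q\,d_+d_-},\tag{3.10}$$

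where the determinant is taken in the coordinates $(\tau,\sigma,\varphi_1,\varphi_2)$. Equations (3.3) and (3.6)–(3.10) define the spinning black poles.

### 3.3 Internal structure

The domain has four edges. On each, $\mathcal H$ annihilates one constant null vector. Pairing this vector with (3.8) gives the Killing vector that degenerates there.

| Edge | Null vector | Killing vector |
|---|---|---|
| $\theta=0$ | $(0,0;1,0)$ | $\partial_{\varphi_2}$ |
| $y=0$, that is $r=0$, $\cos^2\theta>p$ | $(v,0;0,0)$ | $\partial_\sigma$ |
| $x=0$, that is $r=0$, $\cos^2\theta<p$ | $(u,0;0,0)$ | $\sum_\pm(b_\pm\partial_{\sigma^\pm}+\zeta_\pm\partial_{\psi_\pm})$ |
| $\theta=\pi/2$ | $(0,0;0,1)$ | $\partial_{\varphi_1}$ |

The components of the third Killing vector are

$$b_\pm=\pm u\cdot n_\pm=\frac{p\pm qw\cos\alpha_\pm}{\sqrt{pq}\;d_\pm},\qquad\zeta_\pm=\pm u\cdot m_\pm=\frac{\chi\sin\alpha_\pm}{\sqrt p\;d_\pm}.\tag{3.11}$$

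Appendix B proves three facts for all parameters in (3.4):

- The metric is Lorentzian and $g^{\tau\tau}<0$ outside the horizon, so there are no closed timelike curves.
- The three circles shrink smoothly, without conical defects.
- The edge $x=0$ is a smooth Killing horizon whose generator, normalized as in the table, has unit surface gravity.

The last fact identifies (3.11) with the potentials of Section 2. As for the static pole, the horizon is S$^3\times$S$^1\times$T$^4$ and covers only part of the sphere.

### 3.4 Conserved charges and entropy

At large $r$ we have $D\simeq r^{-2}$, $F_i=O(D^2)$, $x\simeq1-pD$ and $y\simeq1-qD$. Hence $G=1+O(D^2)$ and

$$M=1-D\mathcal Q+O(D^2),\qquad\mathcal Qn=(v\cdot n)\,v+\chi\,n^0\,\partial_0.$$

It follows that $Z\simeq-2D\mathcal Q$ and $Y-2=(M-1)^2M^{-1}\simeq D^2\mathcal Q^2$. One also finds $n_+\cdot\mathcal Qn_-=N$. Inverting (3.9) gives

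$$ds^2\simeq\frac{dr^2}{r^2}-\frac{r^2}Nd\sigma^+d\sigma^--\sum_\pm\frac{(\mathcal Qn_\mp)^2}{4N^2}(d\sigma^\pm)^2+d\Omega_3^2.\tag{3.12}$$

In the round sphere metric, $d\psi_\pm$ is replaced by $d\psi_\pm-j_\pm d\sigma^\pm$, where $j_\pm=m_\pm\cdot\mathcal Qn_\mp/N$. The solution is therefore asymptotically AdS$_3\times$S$^3$ with chiral flat connections, and (3.10) gives $\Phi\to0$.

The corrections are even in $1/r$, so no operator of dimension one has an expectation value. The standard dictionary [16] then identifies the coefficient of $(d\sigma^\pm)^2$ with $6\hat E_\pm/c$, and gives $J_\pm=cj_\pm/12$.

Define $\nu=1-1/N$. Using $\mathcal Qn_\mp=v\pm\sqrt q\,(N-1)\,d_\pm\,\partial_0$, we obtain

$$\hat E_\pm=\frac{cq}{24}\Big[(\nu\cos\alpha_\pm\mp w)^2-(1-\nu)^2\Big],\qquad J_\pm=\frac c{12}\sqrt q\,\nu\sin\alpha_\pm,\tag{3.13}$$

and therefore

$$h_\pm=\frac c{24}\Big[\chi+2q\nu\,(1\mp w\cos\alpha_\pm)\Big].\tag{3.14}$$

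Near the horizon, the generator has norm squared $-Gr^2$ and $\tau$-component $(b_++b_-)/2$. By (3.10), the Einstein-frame area element is $(b_++b_-)\sin\theta\cos\theta\,d\theta\,d\sigma\,d\varphi_1d\varphi_2/2N$. Integrating over $\cos^2\theta<p$ gives

$$S=\frac{\pi c}6\,\frac{p\,(b_++b_-)}N=\frac{\pi c}6\sqrt{pq}\;\nu\,(\cos\alpha_++\cos\alpha_-).\tag{3.15}$$

### 3.5 Free energy and the first law

Let $I=2\pi\sum_\pm(b_\pm E_\pm-\zeta_\pm J_\pm)-S$. From (3.11),

$$q\,b_\pm(1\mp w\cos\alpha_\pm)-\sqrt q\,\zeta_\pm\sin\alpha_\pm=\sqrt{pq}\,(\cos\alpha_\pm\pm q\gamma).$$

Summing over both signs, the terms proportional to $\nu$ cancel against $S$, and

$$I=-\frac{\pi c}{12}\,(b_++b_-)(1-\chi).\tag{3.16}$$

To express $\chi$ through the potentials, set $W=w\sqrt{q/p}$ and $R_\pm=b_\pm\mp W$. Then (3.11) gives

$$R_\pm=\frac{\chi}{\sqrt{pq}\,d_\pm},\qquad1+b_\pm^2=\frac{\chi\,(p+q\cos^2\alpha_\pm)}{pq\,d_\pm^2}.$$

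These imply $R_\pm^2=\zeta_\pm^2+\chi(1+b_\pm^2)$. Since $R_++R_-=b_++b_-$, we arrive at

$$\boxed{\;b_++b_-=\sqrt{\zeta_+^2+\chi(1+b_+^2)}+\sqrt{\zeta_-^2+\chi(1+b_-^2)}\;}\tag{3.17}$$

The right side increases with $\chi$. There is a unique root in $(0,1)$ precisely when $|\zeta_+|+|\zeta_-|<b_++b_-$. The root determines $R_\pm$ and $W$, then $p=\chi/(1+W^2)$, and then $w$, $d_\pm$ and $\alpha_\pm$. The family thus contains exactly one black pole for each such set of potentials.

The charges were read off at infinity and the potentials at the horizon, so the first law is an independent check. We use

$$\sum_\pm\frac{1+b_\pm^2}{R_\pm}=\frac{b_++b_-}\nu,\qquad1-\frac{\chi b_\pm}{R_\pm}=q(1\mp w\cos\alpha_\pm),\qquad\frac{\zeta_\pm}{R_\pm}=\sqrt q\sin\alpha_\pm.$$

The differential of (3.17) becomes

$$(b_++b_-)\,d\chi=2\nu\sum_\pm\Big[q(1\mp w\cos\alpha_\pm)\,db_\pm-\sqrt q\sin\alpha_\pm\,d\zeta_\pm\Big].$$

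With (3.13), (3.14) and (3.16), this is exactly $dI=2\pi\sum_\pm(E_\pm db_\pm-J_\pm d\zeta_\pm)$.

### 3.6 A simple example: the neutral spinning pole

For $\alpha_\pm=0$ the R-charges vanish, $\nu=\chi$, and the dilaton is constant. Up to gauge and orientation,

$$ds^2=\frac{\hat g}D+ds_2^2+\cos^2\theta\,d\varphi_1^2+\sin^2\theta\,d\varphi_2^2,\qquad B=r^2dX^0\wedge dX^1+\cos^2\theta\,d\varphi_1\wedge d\varphi_2,$$

with $X^0=\sqrt q(\tau-w\sigma)$ and $X^1=\sqrt q(\sigma-w\tau)$. In terms of $\lambda=p/q\in(0,\infty)$,

$$E_\pm=\frac c{24}\frac{(1\mp w)^2(\lambda-1\mp2w)}{(1+\lambda)^2},\qquad S=\frac{\pi c}3\frac{\sqrt\lambda\,(\lambda+w^2)}{(1+\lambda)^2},\qquad b_\pm=\frac{\lambda\pm w}{\sqrt\lambda\,(1\mp w)}.\tag{3.18}$$

The energy and spin are

$$E=\frac c{12}\frac{\lambda-1+w^2(\lambda+3)}{(1+\lambda)^2},\qquad P=\frac c6\frac{w(\lambda+w^2)}{(1+\lambda)^2}.\tag{3.19}$$

At $w=0$ this is the black pole of [1], with $\lambda=(2\pi T)^{-2}$. For small $\lambda\sim w^2$ we find $P\simeq\frac23w\,(E+\frac c{12})$ and $S\propto\mu\sqrt{\mu-w^2}$, with $\mu=\lambda+w^2$. These are the relations of a five-dimensional Myers-Perry black hole, as expected for a thin horizon wrapping a great circle of the S$^3$.

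From now on we take $w\ge0$. The condition $|\Omega|\le1$ is $w\le\lambda$, and it bounds the energy as follows.

- For $\lambda\ge1$, the inequality $w<1$ gives $E<\frac{c}{6(1+\lambda)}\le\frac c{12}$.
- For $\lambda<1$, the inequality $w\le\lambda$ gives $E\le\frac c{12}\frac{\lambda^2+2\lambda-1}{1+\lambda}<\frac c{12}$.

The value $c/12$ is approached as $\lambda,w\to1$, and $-c/12$ as $\lambda\to0$. By continuity, the neutral poles with $|\Omega|\le1$ occupy exactly the range

$$-\frac c{12}<E<\frac c{12}.\tag{3.20}$$

## 4 Thermodynamics below the threshold

For $\lambda<1+2w$, the neutral pole has $h_+<c/24$ and no BTZ black hole carries its charges. By (3.18), the threshold is approached along two edges of parameter space. The first is $\lambda\to1+2w$. The second is $w\to1$ with $1<\lambda<3$. Both have $w<\lambda$, and together they give

$$S\big|_{h_+\to c/24}=\begin{cases}\dfrac{\pi c}{12}\sqrt{1+\dfrac{48P}c},&0\le P\le\dfrac c{24},\\[3mm]2\pi\sqrt{P\Big(\dfrac c6-P\Big)},&\dfrac c{24}\le P<\dfrac c{12}.\end{cases}\tag{4.1}$$

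The entropy rises monotonically from the static value $\pi c/12$ towards $\pi c/6$.

We now compare with the benchmark of Section 2. Static solutions contribute below the threshold only if their energy is negative. The most entropic one known is that of [3]. Its entropy grows with energy and reaches $0.4204\,c$ only at the positive energy $0.0134\,c$. According to these published numerical results, known static solutions and their descendants give less than $0.421\,c$ whenever $h_+<c/24$.

At $P=c/30$, equation (4.1) already gives $0.422\,c$. Hence, for every spin in

$$\frac c{30}\le P<\frac c{12}\tag{4.2}$$

and $h_+$ close enough to $c/24$ from below, the spinning pole has the larger entropy. For example, $\lambda=1$ and $w=0.9$ give $h_+=0.9955\,(c/24)$, $P\approx0.068\,c$ and $S\approx0.474\,c$.

A second comparison needs no numerical input. A static phase that saturated the sparseness bound would contribute $4\pi h_+$. For the spinning pole,

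$$\frac S{4\pi h_+}=\frac{2\sqrt\lambda}{\lambda+3-2w}.\tag{4.3}$$

This equals $1/2$ for the static pole at threshold and tends to $1$ as $\lambda,w\to1$. In that limit the spinning pole matches the most that any sparse static phase could provide.

The sparseness condition with spin is always respected:

$$\frac S{4\pi\sqrt{h_+h_-}}=\frac{2\sqrt\lambda}{\sqrt{(\lambda+3)^2-4w^2}}<\frac{2}{1+\sqrt5}.\tag{4.4}$$

The supremum, the inverse golden ratio, is approached at $\lambda=\sqrt5$ and $w\to1$.

## 5 Thermodynamics above the threshold

### 5.1 Microcanonical ensemble

We first allow all four charges. Note that $\nu\cos\alpha_\pm\mp w=\nu d_\pm\mp(1-\nu)w>-(1-\nu)$. By (3.13), a BTZ black hole with the same charges therefore exists exactly when

$$\nu\cos\alpha_\pm\mp w=(1-\nu)\cosh\eta_\pm\qquad\text{for some }\eta_\pm\ge0.$$

Equations (2.2) and (3.15) then give

$$\frac S{S_{\rm BTZ}}=\sqrt p\;\frac{\cosh\eta_++\cosh\eta_-}{\sinh\eta_++\sinh\eta_-}=\sqrt p\,\coth\frac{\eta_++\eta_-}2.\tag{5.1}$$

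The black pole has more entropy than BTZ if and only if

$$\cosh(\eta_++\eta_-)<\frac{1+p}{q}.\tag{5.2}$$

For $w=0$ and $\alpha_\pm=\alpha$, coexistence and (5.2) reduce to $q\cos\alpha\le p<\sqrt q\cos\alpha$. Such a window exists for every allowed $\alpha$.

At zero R-charge, coexistence means $\lambda\ge1+2w$, and $\cosh\eta_\pm=(\lambda\mp w)/(1\pm w)$. Condition (5.2) becomes

$$(1+\lambda)\sqrt{(\lambda-1)^2-4w^2}<1+2\lambda-\lambda^2-2\lambda w^2.\tag{5.3}$$

The square of the right side minus the square of the left side is $4(\lambda+w^2)(\lambda^2w^2-\lambda^2+\lambda+1)$. So we need $\lambda^2w^2>\lambda^2-\lambda-1$, and we need the right side of (5.3) to be positive.

- For $\lambda<2$, the bound $2w\le\lambda-1$ makes the right side at least $(2-\lambda)(1+\lambda)^2/2>0$.
- For $\lambda\ge2$, the first requirement makes it smaller than $(2-\lambda)(1+\lambda)^2/\lambda\le0$.

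Where both solutions exist, the neutral pole therefore wins precisely when

$$\lambda<2\qquad\text{and}\qquad\lambda^2w^2>\lambda^2-\lambda-1.\tag{5.4}$$

Substituting the boundary of this region into (3.19) gives the line on which the two entropies cross:

$$E=\frac c{12}\,\frac{2\lambda-3}{\lambda^2},\qquad P=\frac c6\,\frac{(\lambda-1)\sqrt{\lambda^2-\lambda-1}}{\lambda^3},\qquad\frac{1+\sqrt5}2\le\lambda\le2.\tag{5.5}$$

The line starts at the static transition of [1], where $E=\frac c{24}(5\sqrt5-11)$. The energy increases along it, and it ends on the extremal BTZ boundary at $E=P=c/48$.

### 5.2 Grand canonical ensemble

Comparing (3.16) with (2.2) gives $I=(1-\chi)I_{\rm AdS}$, with $0<\chi<1$ and $I_{\rm AdS}<0$. Every spinning pole therefore has a larger action than thermal AdS at the same potentials. None of them dominates the grand canonical ensemble, in agreement with [5, 6].

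## 6 Conclusion and discussion

### 6.1 Summary of results

The static black pole belongs to an exact, regular family that carries energy, spin and both R-charges. Its thermodynamics is contained in (3.16) and (3.17). Spin raises the maximal energy from $c/96$ to $c/12$ while keeping $|\Omega|\le1$. It extends the crossing with BTZ from $0.0075\,c$ to $c/48$, and it doubles the entropy available just below the threshold.

### 6.2 Some future directions

**The dominant phase.** We have compared the spinning poles with BTZ and with the known static solutions. We have not shown that they maximize the entropy among all solutions, and we have not studied their dynamical stability. A rotating version of the black hole of [3] is a natural competitor, for which (4.1) and (5.5) provide targets.

**Dipole charges.** The S$^3$ of our horizons carries no NS5 flux. At nonzero R-charge, adding this flux may raise the entropy and may connect our solutions to the supersymmetric rings of [15].

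**The Shadow Conjecture.** In [1], the agreement between the entanglement entropies of localized and BTZ black holes was traced to the bound $E\le c/96$. By (3.20), that bound does not survive rotation. This does not settle the conjecture, which requires extremal surfaces in the stationary metric (3.9).

## A Derivation of the solution

For $\mathcal H=g\oplus g^{-1}$, equations (3.2) are those of stationary axisymmetric vacuum gravity, with no constraint on $\det g$. Let $(z_1,z_2,z_3)=(0,p,1)$ and $\mu_k=\sqrt{\rho^2+(z-z_k)^2}-(z-z_k)$.

The functions $\ln\mu_k$ and $\ln\rho$ are harmonic, so

$$g={\rm diag}\Big(-\frac{\mu_1}{\mu_2},\ \frac{\mu_2}{\mu_3},\ 1,\ \frac{\mu_1\mu_3}{\rho^2}\Big)$$

is a solution. Integrating the equations for $f$ gives a base metric of the form (3.6), with $G$ replaced by

$$G_0=\frac{(\rho^2+\mu_1\mu_2)(\rho^2+\mu_2\mu_3)}{(\rho^2+\mu_1\mu_3)(\rho^2+\mu_2^2)}.$$

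We deform the first $2\times2$ block using the one-soliton theorem [7, 8]. It states the following. Let $g_0$ be a solution with generating matrix $\Psi_0(\Lambda)$, and let $m=m_0\Psi_0^{-1}(\mu_2)$ with $m_0$ constant. Then

$$g_0-\Big(1+\frac{\rho^2}{\mu_2^2}\Big)\frac{(g_0m)(g_0m)^T}{m^Tg_0m}$$

is also a solution, and its conformal factor depends on $m_0$ only through the factor $m^Tg_0m$.

We take

$$g_0={\rm diag}(\mu_1\mu_3,\ \rho^2),\qquad\Psi_0={\rm diag}\big((\mu_1-\Lambda)(\mu_3-\Lambda),\ \rho^2-2z\Lambda-\Lambda^2\big).$$

The second entry of $\Psi_0(\mu_2)$ equals $-2p\mu_2$. In an orthonormal frame of $g_0$, the vector $m$ therefore has slope

$$t=\frac\gamma2\,\frac{\rho\,(\mu_2-\mu_1)(\mu_3-\mu_2)}{\mu_2\sqrt{\mu_1\mu_3}},$$

where $\gamma$ is a free constant. We multiply the dressed matrix by $\mu_2/(\rho^2\mu_3)$, whose logarithm is harmonic. With $x=\mu_1/\mu_2$, $y=\mu_2/\mu_3$ and $\ell=\sqrt{\mu_1\mu_3}/\rho$, the result is

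$$\hat g=\frac{-x\,(dX^0+t\,\ell^{-1}dX^1)^2+y\,(dX^1-t\,\ell\,dX^0)^2}{1+t^2},\qquad G=G_0\,(1+t^2).\tag{A.1}$$

The identities $2(z_l-z_k)=(\mu_l-\mu_k)(1+\rho^2/\mu_k\mu_l)$, for $(k,l)=(1,2)$ and $(2,3)$, are solved by

$$\frac{\rho^2}{\mu_2^2}=\frac{xF_1}{yF_2},\qquad\mu_2=\frac{2yF_2}{D(1-x)(1-y)}.$$

Here we used $F_1+yF_2=pD(1-y)$ and $F_2+xF_1=qD(1-x)$. It follows that

$$\ell^2=\frac{F_2}{F_1}=\tan^2\theta,\qquad t=\frac{\gamma\sqrt{F_1F_2}}D,\qquad G_0=\frac{pqD^2}{xF_1+yF_2}.$$

Inserting these into (A.1) gives (3.5)–(3.7).

## B Regularity

### B.1 The function $\tau$ is a time function

Let $\hat v=(-w,1,0)/\sqrt{1-w^2}$ and $\hat e=(1,-w,0)/\sqrt{1-w^2}$. The vectors $n_\pm$ are null, with $n_+$ past-directed and $n_-$ future-directed. Their projections on the $(X^0,X^1)$ plane are thus $(\hat v\mp a_\pm\hat e)/\sqrt{1-\chi}$, with $a_\pm\ge1$. Set $\Sigma=a_++a_-$ and $\delta=a_--a_+$, so that $\Sigma\ge2+|\delta|$.

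By (3.8), $d\tau=(k,\xi;0,0)$ with $2k=n_++n_-$ and $2\xi=n_+-n_-$. Since $k^2+\xi^2=0$,

$$g^{\tau\tau}=k\cdot(M-1)k+\xi\cdot(M^{-1}-1)\xi.$$

Write $\hat g(\hat v,\hat v)=xyA$, $\hat g(\hat e,\hat e)=-A'$ and $\hat g(\hat v,\hat e)=C$. Then

$$-4(1-\chi)\,g^{\tau\tau}=\Sigma^2(A-1)-4(xyA-1)-4\delta C-\delta^2(1-A').$$

Define

$$\kappa_1=D+p\gamma^2F_2,\qquad\kappa_2=D-p\gamma^2F_1,\qquad e=\gamma(1-x),$$

$$\Gamma=\kappa_1\kappa_2-ye^2=(1-w^2)\Delta>0,\qquad K=\kappa_1-x\kappa_2\ge D(1-x)>0.$$

Evaluating (3.5) on $\hat v$ and $\hat e$ gives

$$A-1=\frac{\kappa_1K}{x\Gamma},\qquad A+A'-2=\frac{K^2}{x\Gamma},\qquad C=-\frac{yeK}\Gamma.$$

Since $\kappa_1^2\ge\kappa_1\kappa_2>ye^2$, we have $|C|\le A-1$. Using $\Sigma\ge2+|\delta|$, we conclude that

$$-4(1-\chi)\,g^{\tau\tau}\ge4DA+4|\delta|\,(A-1-|C|)+\delta^2(A+A'-2)\ge4D.\tag{B.1}$$

Hence $g^{\tau\tau}<0$ outside the horizon, including on the edges where a circle shrinks.

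### B.2 The metric is Lorentzian

The form $\mathcal H$ splits $\mathbb R^{4,4}$ into orthogonal subspaces $C_\pm$, on which $\mathcal H=\pm\langle\,,\rangle$. Both are Lorentzian for $\mathcal H$, because $\hat g$ is. On the null space $\mathcal N$ spanned by the $dx^\mu$,

$$\mathcal H(\mathsf V,\mathsf V')=2\mathcal H(\mathsf V_+,\mathsf V_+')=2\mathcal H(\mathsf V_-,\mathsf V_-').$$

By (B.1), the component $(d\tau)_-$ is timelike. If a nonzero $\mathsf V\in\mathcal N$ had $\mathsf V_+=0$, then $\mathsf V_-$ would be null and orthogonal to a timelike vector, which is impossible. So $\mathcal N$ projects isomorphically onto $C_+$, and $g^{\mu\nu}$ is invertible and Lorentzian in the interior of the domain.

### B.3 Edges and corners

Using $xF_1+yF_2=pqD^2-F_1F_2=px(1-y)^2+qy(1-x)^2$, the base metric can be written as

$$ds_2^2=\frac{pq\Delta}{4F_1F_2}\Big[\frac{p\,dx^2}{x(1-x)^2}+\frac{q\,dy^2}{y(1-y)^2}-\frac{(y\,dx+x\,dy)^2}{xyD^2}\Big].$$

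Let $\epsilon_i\in\{x,y,F_1,F_2\}$ define the one or two edges through a boundary point. This expression and (3.6) show that $ds_2^2$ is smooth in the $\epsilon_i$, apart from positive simple poles $d\epsilon_i^2/\epsilon_i$. To leading order, the squared distance $L_i^2$ to the edge is $p\Delta x$ at $x=0$ and $q\Delta y$ at $y=0$. On the two axes $G=1$.

Let $\mathsf V_i$ be the null vectors in the table of Section 3.3. From (3.5),

$$\hat g^{-1}=\frac1\Delta\Big[-\frac{(D\partial_0+\gamma F_2\partial_1)^2}x+\frac{(D\partial_1-\gamma F_1\partial_0)^2}y\Big].$$

The poles of this expression are $-u\otimes u/(p\Delta x)$ and $v\otimes v/(q\Delta y)$. Near any boundary point, therefore,

$$\mathcal H=\sum_i\pm\frac{\langle\mathsf V_i,\cdot\,\rangle^2}{L_i^2}+\text{smooth},\qquad\mathcal H(\mathsf V_i,\cdot\,)=O(\epsilon_i),\tag{B.2}$$

with the minus sign only for the horizon.

Write $\mathsf V_i=(k_i,\xi_i)$ in the basis of (3.3). Then $g^{-1}=\sum_i\pm k_i\otimes k_i/L_i^2+\text{smooth}$. To invert this, we need $g^{-1}$ to be nondegenerate on the covectors that annihilate the $k_i$.

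These covectors form a maximal null subspace of $\{\mathsf V_i\}^\perp/\{\mathsf V_i\}$, on which $\mathcal H$ induces a generalized metric of lower dimension. There are two cases.

- On the horizon, including its two corners, the induced form is positive definite. Nondegeneracy is immediate.
- Elsewhere it comes from a Lorentzian metric, and the subspace contains $d\tau$, which is timelike by (B.1). The argument of Section B.2 applies.

Inversion now shows that $g_{\mu\nu}$ is smooth in the $\epsilon_i$, with

$$g(k_i,k_i)=\pm L_i^2\,(1+O(\epsilon_i)),\qquad g(k_i,\cdot\,)=O(\epsilon_i),\qquad g(k_1,k_2)=O(\epsilon_1\epsilon_2).$$

These are the conditions for smooth rotation axes of period $2\pi$ and for a smooth bifurcate horizon of unit surface gravity.

In (3.3), the pole of $\mathcal H(\partial_\mu,dx^\lambda)$ points along $k_i^\lambda$ and is cancelled by $g_{\lambda\nu}$. So $B_{\mu\nu}$ is smooth in the $\epsilon_i$. The second relation in (B.2) gives $\iota_{k_i}B=\xi_i+O(\epsilon_i)$. Adjacent $\mathsf V_i$ are orthogonal, so a constant shift of $B$ removes the $\xi_i$ locally, and $H$ is smooth. Finally, $\det g_{\mu\nu}$ and $\rho^2$ both vanish like $\prod_i\epsilon_i$, so the dilaton (3.10) is smooth.
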